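# The Capacity of Oblivious Deletions over Large Alphabets in the High-Noise Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $q$-ary codes against *oblivious deletions*. The adversary knows the code and the message but not the private randomness of the encoder, and may delete all but an $\varepsilon$ fraction of the symbols. We show that, as $\varepsilon\to0$, the capacity is
$$\Big(\frac12+o(1)\Big)\,\varepsilon\,\frac{\log q}{\log(1/\varepsilon)}$$
whenever $q$ is superpolylogarithmic and subpolynomial in $1/\varepsilon$. For all $q\ge\log^{c}(1/\varepsilon)$, where $c$ is an absolute constant, we determine the capacity up to a constant factor. In particular, rate $\Omega(\varepsilon)$ is achievable if and only if $q\ge\varepsilon^{-\Omega(1)}$. We also show that the formula fails for $q\le\log^{1/2-\delta}(1/\varepsilon)$. The upper bounds come from an adversary who samples the codeword at a random scale. The matching codes fill blocks of a random scale from small sets of symbols, and the decoder looks for a short description of the locations of the received symbols.

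## I. Introduction

Deletions are the basic model for a loss of synchronization in communication and storage, see the surveys [1], [2]. In the high-noise regime only a small fraction $\varepsilon$ of the symbols is received, so the rate is at most $\varepsilon$. If the deletions are independent and random, rate $\varepsilon/9$ is achievable already over the binary alphabet [3]. Worst-case deletions require a large alphabet. Guruswami and Wang [4] obtained rate $\mathrm{poly}(\varepsilon)$ with alphabet size $\mathrm{poly}(1/\varepsilon)$. Haeupler and Shahrasbi [5] approached rate $\varepsilon$ over sufficiently large alphabets.

Oblivious noise lies between these two models: the error pattern is arbitrary, but it does not depend on the randomness of the encoder. For bit flips, the oblivious and the random model have the same capacity [6]–[8]. Guruswami and Li [9] proved that binary codes of positive rate exist for every fraction of oblivious deletions below one. The case of a constant number of oblivious deletions was treated in [10], [11]. To our knowledge, the literature contains no upper bound of order $o(\varepsilon)$ for this channel, and leaves open how its capacity depends on $\varepsilon$ and $q$.

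We answer this question for all alphabets above a polylogarithmic size. Let $C_q(\varepsilon)$ be the capacity, and put $L=\log(1/\varepsilon)$ and $\ell=\log q$. We prove that
$$\varepsilon\,\frac{\ell-O(\log(L+\ell))}{2L+\ell}\ \le\ C_q(\varepsilon)\ \le\ \varepsilon\,\frac{\ell+O(\log L)}{2L}.\tag{1}$$
The two sides agree asymptotically, including the constant, when $\ell=\omega(\log L)$ and $\ell=o(L)$. We also prove that $C_q(\varepsilon)=O(\varepsilon qL^{-3/2}\log^3L)$ for $q\le L$. Hence the order given by (1) can hold only for alphabets that are at least polynomial in $L$. Our construction is existential, and we do not claim efficient decoding.

Telescoping a potential over a random scale is a known technique for sequences [12]–[14]. The constant $1/2$ requires two further steps: a separate stopping scale for every symbol, and the use of the *squared* self-information as the potential. Codewords with several scales of repetition were used in [9]. Our final reduction of the encoder's randomness follows Ahlswede's elimination argument [15].

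## II. Definitions and Preliminaries

Let $\Sigma$ be an alphabet of size $q\ge2$. Logarithms have base 2, and
$$L\triangleq\log(1/\varepsilon),\qquad \ell\triangleq\log q,\qquad M\triangleq L+\ell .$$
We assume that $\varepsilon$ is smaller than a suitable absolute constant. Implied constants are absolute, except in $2^{-\Omega(n)}$, where they may depend on $q$ and $\varepsilon$.

Positions are numbered from $0$. A *block of scale $t$* is an interval $[i2^t,(i+1)2^t)$. For a word $x$ and a set $S$ of positions, $x_S$ is the subsequence of $x$ on $S$.

**Definition 1.** A *stochastic code* of length $n$ consists of a message set $\mathcal M$, a randomized encoder $\mathrm{Enc}:\mathcal M\to\Sigma^n$, and a deterministic decoder $\mathrm{Dec}$. Its rate is $\log|\mathcal M|/(n\ell)$, and its error probability is
$$\max_{w\in\mathcal M}\ \max_{|S|\ge\varepsilon n}\ \Pr\big[\mathrm{Dec}(\mathrm{Enc}(w)_S)\ne w\big].$$
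The *capacity* $C_q(\varepsilon)$ is the supremum of all $R$ for which there is a sequence of codes of rate at least $R$ with $n\to\infty$ and error probability tending to zero.

Clearly $C_q(\varepsilon)\le\varepsilon$. We use standard properties of the entropy $H$, the binary entropy $h$, and the divergence $D(\cdot\|\cdot)$, see [16]. A *subdistribution* is a nonnegative function of total mass at most one.

We use McDiarmid's inequality [17] in the following form. Suppose that a function of at most $n$ independent variables changes by at most a constant when one variable changes. Then, for fixed $\delta>0$, it is within $\delta n$ of its mean with probability $1-2^{-\Omega(n)}$.

Both upper bounds rest on the following reduction to a single window.

**Lemma 1.** Let $W=\lfloor r/\varepsilon\rfloor$ and let $S$ be a random $r$-element subset of $[0,W)$. For $x\in\Sigma^W$, let $P_x$ be the law of $x_S$. If a subdistribution $Q$ satisfies $D(P_x\|Q)\le\gamma r$ for all $x$, then
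$$C_q(\varepsilon)\le(1+1/r)\,\varepsilon\gamma/\ell .$$

*Proof.* Divide the codeword into windows of length $W$. Keep an independent copy of $S$ in every full window, and keep the whole remainder. At least $\varepsilon n$ positions are kept. The error probability under this random pattern is at most the one in Definition 1.

The mutual information between the codeword and the received word is at most the average divergence of the conditional output law from any fixed subdistribution. Take $Q$ on each window and the uniform law on the remainder. This gives the bound $(n/W)\gamma r+W\ell$. The statement follows from Fano's inequality and $r/W\le(1+1/r)\varepsilon$. ∎

## III. Upper Bound on the Capacity

This section proves the right-hand side of (1).

**Theorem 2.** For every $q\ge2$,
$$C_q(\varepsilon)\le\varepsilon\,\frac{\ell+O(\log L)}{2L}.$$

We first need a property of arbitrary words. Fix $x\in\Sigma^{2^G}$ and let $u$ be a uniform position. For $0\le t\le G$, let $c_t$ be the number of occurrences of the symbol $x_u$ in the block of scale $t$ containing $u$. Define
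$$\iota_t\triangleq t-\log c_t,\qquad \Delta_t\triangleq\iota_t-\iota_{t-1}.$$
Thus $\iota_t\ge0$ is the self-information of $x_u$ within its block, and $\iota_0=0$. Let $\mathcal F_t$ be the pair consisting of $x_u$ and this block. Note that $\mathcal F_t$ determines $c_t$ and $\iota_t$.

**Claim 3.** We have $\mathbb E[\Delta_t\mid\mathcal F_t]\ge0$ for all $t$. Moreover,
$$\sum_{t=1}^G\mathbb E[\Delta_t]\le\ell,\qquad \sum_{t=1}^G\mathbb E[\Delta_t\iota_t]\le\frac{\ell^2}2+O(\ell).$$

*Proof.* Given $\mathcal F_t$, the position $u$ is uniform among $c_t$ occurrences. Let $p$ be the fraction of them in the left half of the block. Then $\Delta_t$ equals $1+\log p$ with probability $p$, and $1+\log(1-p)$ otherwise. Its conditional mean is $1-h(p)\ge2(p-\frac12)^2$.

Its conditional second moment is bounded on $[0,1]$ and is $O((p-\frac12)^2)$ near $p=\frac12$. Hence $\mathbb E[\Delta_t^2]=O(\mathbb E[\Delta_t])$.

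The first sum equals $\mathbb E[\iota_G]$. This is the entropy of $x_u$, so it is at most $\ell$. For the second sum, the identity $2\Delta_t\iota_t=\iota_t^2-\iota_{t-1}^2+\Delta_t^2$ gives
$$\sum_t\mathbb E[\Delta_t\iota_t]\le\tfrac12\mathbb E[\iota_G^2]+O(\ell).$$
There are only $q$ symbols, so $\Pr[\iota_G>\ell+z]\le2^{-z}$ for all $z\ge0$. Therefore
$$\mathbb E[\iota_G^2]\le\ell^2+\int_0^\infty2(\ell+z)2^{-z}\,dz=\ell^2+O(\ell).\qquad∎$$

*Proof of Theorem 2.* We may assume $\ell\le2L$, since $C_q(\varepsilon)\le\varepsilon$. Put
$$B=\lceil\ell+4\log L\rceil,\qquad r=2^B,\qquad G=\lfloor L\rfloor+B.$$
Then $B,G=O(L)$ and $2^G\le r/\varepsilon$. We use only the first $2^G$ positions of the window of Lemma 1.

*The pattern.* Choose $s$ uniformly from $\{0,\dots,\lfloor L\rfloor\}$, and then a uniform block $v$ of scale $s+B$. Keep one independent uniform position from each of the $r$ subblocks $v_1,\dots,v_r$ of scale $s$. Given $x,s,v$, the output has law $P_1\times\dots\times P_r$, where $P_i$ is the empirical distribution of $x$ on $v_i$.

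*A short approximation of the output law.* For $a\in\Sigma$, call a subblock of $v$ *$a$-heavy* if it contains at least $L^42^s$ copies of $a$. The maximal subblocks of $v$ that are not $a$-heavy form a partition $\Pi_a$ of $v$. All its parts have scale at least $s$.

Let $\rho_i(a)$ be the relative frequency of $a$ in the part of $\Pi_a$ containing $v_i$. Set
$$Z_i=\sum_a\rho_i(a),\qquad Q_i=\rho_i/Z_i.$$
For every $a$ we have $\sum_i\rho_i(a)=\sum_iP_i(a)$. Hence $\sum_iZ_i=r$, and concavity gives $\sum_i\log Z_i\le0$. It follows that
$$\sum_iD(P_i\|Q_i)\le\sum_i\sum_aP_i(a)\log\frac{P_i(a)}{\rho_i(a)}.\tag{2}$$

The law $Q_1\times\dots\times Q_r$ is determined by $s$, the binary trees of the partitions $\Pi_a$, and the number of copies of $a$ in each part of $\Pi_a$. At each scale there are at most $r/L^4$ pairs consisting of a symbol $a$ and an $a$-heavy block. These blocks are the internal nodes of the trees, so the trees have at most $q+2Br/L^4$ nodes in total.

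We spend $O(L)$ bits per node. Since $q\le r/L^4$, this gives a prefix-free description of length $O(r/L^2)$. Let $Q$ be the mixture of all product laws described in this way, where a description of length $k$ has weight $2^{-k}$. By Kraft's inequality $Q$ is a subdistribution, and it does not depend on $x$.

*Averaging over the scale.* Fix $s$, and let $t^*$ be the largest $t\in[s,s+B]$ with $c_t<L^42^s$. Averaged over $v$, the right-hand side of (2) equals $r\,\mathbb E[\iota_{t^*}-\iota_s]$. Since $c_t$ is nondecreasing in $t$,
$$\iota_{t^*}-\iota_s=\sum_{t=s+1}^{s+B}\Delta_t\,\mathbf 1[c_t<L^42^s].$$
Summing over $s$ gives $\sum_t\Delta_tN_t$, where $N_t$ is the number of values of $s$ that contribute to the term $t$. Each such value satisfies
$$t-\iota_t-4\log L<s<t.$$
Thus $N_t\le\iota_t+4\log L$. Moreover, $N_t$ is determined by $\mathcal F_t$. As $\mathbb E[\Delta_t\mid\mathcal F_t]\ge0$, Claim 3 yields
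$$\sum_t\mathbb E[\Delta_tN_t]\le\sum_t\mathbb E[\Delta_t(\iota_t+4\log L)]\le\frac{\ell^2}{2}+O(\ell\log L).$$
There are at least $L$ values of $s$. By convexity of the divergence,
$$\frac1rD(P_x\|Q)\le\frac{\ell^2/2+O(\ell\log L)}{L}+O(L^{-2}).$$
Lemma 1 completes the proof. ∎

## IV. Upper Bound for Small Alphabets

For small alphabets, the adversary gains from using two independent random scales.

**Theorem 4.** For $2\le q\le L$, we have $C_q(\varepsilon)=O\big(\varepsilon\,q\,L^{-3/2}\log^3L\big)$.

We use the following standard universal distribution, cf. [18].

**Lemma 5.** Let $T$ be a map on a finite set $\mathcal Y$. There is a function $Q\ge0$ on $\mathcal Y^r$ with the following two properties.

1. For every fixed value of $(T(y_1),\dots,T(y_r))$, the total mass of $Q$ is at most one.
2. For every family of distributions $\rho(\cdot\mid\tau)$ on the sets $T^{-1}(\tau)$,
$$Q(y)\ge(r+1)^{-|\mathcal Y|}\prod_i\rho(y_i\mid T(y_i)).$$

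*Proof.* Define $Q(y)$ as the maximum of the right-hand side over $\rho$. The maximizer can be chosen to depend only on the empirical distribution of $y$. Once this distribution and the values $T(y_i)$ are fixed, the products sum to at most one. There are at most $(r+1)^{|\mathcal Y|}$ empirical distributions. ∎

Let $m$ be the least power of two that is at least $q\sqrt L$, and let $k=\lfloor L/(2\log m)\rfloor$. A *cell* is a block of length $m^k$. To *sample a cell*, choose $d$ uniformly from $\{0,\dots,k-1\}$ and then a uniform subblock of length $m^{d+1}$. Keep one independent uniform position from each of its $m$ parts of length $m^d$.

Let $Y\in\Sigma^m$ be the result and $T$ its empirical distribution. Let $\#T$ be the number of words in $\Sigma^m$ with empirical distribution $T$.

**Claim 6.** For every content of the cell, $\mathbb E[\log\#T]-H(Y\mid T)\le m\ell/k$.

*Proof.* Let $\omega$ consist of $d$ and the chosen subblock. Conditioning on $\omega$ can only decrease $H(Y\mid T)$.

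Fix $\omega$. Let $\pi$ be the empirical distribution of the subblock, and $\pi_1,\dots,\pi_m$ those of its parts. Under $\pi^{m}$, all words with the same empirical distribution are equally likely. By the chain rule, the value of $\mathbb E[\log\#T]-H(Y\mid T)$ for this $\omega$ is at most
$$D(\pi_1\times\dots\times\pi_m\|\pi^m)=mH(\pi)-\sum_iH(\pi_i).$$
Let $e_d$ be the average empirical entropy of the subblocks of length $m^d$. The average of the right-hand side over $\omega$ is $\frac mk\sum_d(e_{d+1}-e_d)\le m\ell/k$. ∎

*Proof of Theorem 4.* Put
$$\kappa=q\log(m+1),\quad b'=\lceil2\kappa+4\log L\rceil,\quad b=\lceil2m\ell\rceil+b',\quad V=\lfloor L/2\rfloor .$$
Regard $2^{V+b}$ consecutive cells as the leaves of a binary tree. Choose $t$ uniformly from $\{0,\dots,V-1\}$, and then a uniform node at depth $t$. Below each of its $2^b$ descendants at depth $t+b$, independently choose a uniform cell and sample it. This keeps $r=m2^b$ positions out of $2^{V+b}m^k\le r/\varepsilon$.

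Fix the input $x$. Let $Y$ be the sample of a uniform cell, and let $v_t$ be the ancestor of this cell at depth $t$. The functions
$$f(t)=H(T\mid v_t),\qquad g(t)=H(Y\mid T,v_t)$$
are nonincreasing. Since $T$ takes at most $2^\kappa$ values, $f$ decreases by at most $\kappa$ in total. Since $g(0)\le\mathbb E[\log\#T]$, Claim 6 shows that $g$ decreases by at most $m\ell/k$ in total.

We now define a subdistribution $Q$ on the $2^b$ samples as a product. It has one factor for the values of $T$ in each group of $2^{b'}$ consecutive samples, given by Lemma 5 with a constant map. It has one further factor for all the samples given their values of $T$, again from Lemma 5.

Fix $t$ and the chosen node, so that the samples are independent. For each group, apply property 2 with the law of $T$ below the corresponding node at depth $t+b-b'$. For the last factor, apply it with the law of $Y$ given $T$ below the chosen node. The average entropy of a sample is $f(t+b)+g(t+b)$. After averaging over the chosen node, the divergence from $Q$ per sample is therefore at most
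$$f(t+b-b')-f(t+b)+g(t)-g(t+b)+\frac{2^\kappa(b'+1)}{2^{b'}}+\frac{q^m(b+1)}{2^b}.$$
The last two terms are $O(L^{-2})$. When we sum over $t$, each decrement of $f$ is counted at most $b'$ times, and each decrement of $g$ at most $b$ times. By convexity,
$$\frac1rD(P_x\|Q)\le\frac{b'\kappa}{mV}+\frac{b\ell}{kV}+O(L^{-2})=O\Big(\frac{q^2\log^2L}{mL}+\frac{m\log^3L}{L^2}\Big).$$
Since $m=\Theta(q\sqrt L)$, Lemma 1 gives the result. ∎

## V. Code Construction

We now present an existential construction that attains the left-hand side of (1).

### A. Road Map

The encoder chooses a scale $j$ and fills every block of scale $j$ with random entries of a short list of symbols. Suppose that a moderately large group of received symbols comes from one block of scale $s\ge j$. Each of them carries $\ell$ bits, and naming its subblock costs $s-j$ bits. The cost of naming the block itself is shared by the whole group.

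The gain per symbol is thus about $\ell-(s-j)$. We make every scale available with probability about $1/L$. For $\ell=o(L)$, the expected gain is then at least about $\ell^2/(2L)$, whatever the value of $s$.

### B. Tables

We use the parameters
$$\Lambda=\lceil M^4\rceil,\qquad J=\lceil L+\log\Lambda\rceil,\qquad A=\lfloor\ell-20\log M\rfloor,$$
and let $K$ be the least power of two that is at least $M^7$. We assume $A\ge1$, since otherwise the lower bound in (1) is trivial. Let
$$Z=J+1+\frac A2,\qquad \mu=\frac{A^2}{2Z}.$$
These choices give $2Z\le2L+\ell$.

Let $n$ be a multiple of $2^J$ and let $N=\lceil\varepsilon n\rceil$. The blocks of scale $J$ are called *chunks*.

**Definition 2.** A *slot* is a pair $(v,k)$, where $v\subseteq[0,n)$ is a block of scale at most $J$ and $1\le k\le K$. A *table* is a map from the slots to $\Sigma$.

To *transmit a table* $F$, we treat every chunk independently as follows.

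1. Choose a scale $j$, with $\Pr[j=0]=(1+A/2)/Z$ and probability $1/Z$ for each of $1,\dots,J$.
2. For every position of the chunk, let $v$ be the block of scale $j$ containing it, and choose an independent uniform $k$. Send $F(v,k)$.

We call $(v,k)$ the *source* of that position.

### C. Construction

Let $c_1$ be the absolute constant from Lemma 9 below, and set
$$\theta\triangleq N(\mu-c_1M^{-2}).$$
Since $\mu\ge1/(2M)$ and $\varepsilon$ is small, $\theta-2N/M^2$ is a positive multiple of $N$.

**Construction 1.** Take $\lfloor2^{\theta-2N/M^2}/n^2\rfloor$ messages, and assign $n^2$ tables to each of them. To encode a message, choose one of its tables uniformly and transmit it.

**Theorem 7.** The tables in Construction 1 can be chosen so that the error probability tends to zero as $n\to\infty$.

We prove this theorem in the next section by analyzing a decoder.

## VI. Decoder

The decoder uses only the first $N$ received symbols $y_1,\dots,y_N$. We may therefore assume $|S|=N$.

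### A. Locating the Symbols

An index $i$ is *isolated* if $y_i\ne y_{i'}$ whenever $0<|i-i'|\le K^2$. A *certificate* is a bit string that divides $1,\dots,N$ into consecutive segments of length at most $\Lambda$ and assigns slots to some indices.

Each segment has a header with four fields:

- its length, in $\lceil\log\Lambda\rceil$ bits;
- a chunk, given by the nonnegative increase of the chunk number, in unary;
- a block $v$ in this chunk, of some scale $s$, in $J+1$ bits;
- either the mark *passive* or a scale $j\le s$, in $\lceil\log(J+2)\rceil$ bits.

A passive segment has no further data. In any other segment, every index has a one-bit flag. A flagged index is then assigned a slot $(v',k)$, where $v'\subseteq v$ has scale $j$. This takes $s-j+\log K$ bits.

The certificates form a prefix-free set. The *score* of a certificate is $\ell$ times the number of flagged indices, minus its length.

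**Definition 3.** A table $F$ is *accepted* if there is a certificate of score at least $\theta$ in which every flagged index $i$ is isolated and is assigned a slot where $F$ has the value $y_i$.

If exactly one message has an accepted table, the decoder outputs it. Otherwise it declares a failure.

We first analyze the transmission of a uniformly random table, for a fixed pattern $S$. A *cluster* is a maximal block of scale at most $J$ that contains between $1$ and $\Lambda$ points of $S$. The clusters partition $S$.

**Claim 8.** There are at most $(2J+1)N/\Lambda$ clusters.

*Proof.* A cluster is either a chunk or a half of a block with more than $\Lambda$ points of $S$. There are $n/2^J\le N/\Lambda$ chunks. At each of the scales $1,\dots,J$, at most $N/\Lambda$ blocks have more than $\Lambda$ points. ∎

**Lemma 9.** There is an absolute constant $c_1$ such that the transmitted table is accepted with probability $1-2^{-\Omega(n)}$, uniformly in $S$.

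*Proof.* Take the clusters as segments. Call a cluster of scale $s$ *active* if the scale $j$ chosen for its chunk satisfies $0\le s-j<A$. Mark all other clusters passive. In the active clusters, flag the isolated indices and assign them their sources. By Claim 8, the headers have total length $O(N/M^2)$.

Define the *gain* of an index to be $A-(s-j)$ if its cluster is active, and $0$ otherwise. A flagged index contributes $\ell-(s-j)-\log K-1$ to the score, which is at least its gain. An unflagged index in an active cluster contributes $-1$. If $U$ is the number of such indices, then
$$\text{score}\ge\text{total gain}-(A+1)U-O(N/M^2).\tag{3}$$

Consider an index in a cluster of scale $s$. For $s\le A$, its expected gain multiplied by $Z$ is
$$\sum_{d=0}^{s}(A-d)+\frac A2(A-s)\ \ge\ \frac{A^2}2+\frac{s(A-s)}2\ \ge\ \frac{A^2}{2}.$$
For $s>A$, this quantity is $A(A+1)/2$. Hence the expected total gain is at least $\mu N$.

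In an active cluster, every block of scale $j$ has at most $\Lambda$ points of $S$. So an index in this cluster shares its source with another index with probability at most $\Lambda/K$. Distinct sources have independent uniform values, and $q\ge M^{20}$. Thus
$$\mathbb E[U]\le N\Big(\frac\Lambda K+\frac{2K^2}{q}\Big)=O(N/M^3).$$

The random choices and the table entries belonging to different chunks are independent. Changing those of one chunk changes the total gain by at most $A2^J$, and $U$ by at most $2^J+2K^2$. By McDiarmid's inequality and (3), the score is at least $N(\mu-O(M^{-2}))$ with probability $1-2^{-\Omega(n)}$. ∎

### B. Recovering the Message

The isolation condition prevents the adversary from obtaining many matches out of a single random table entry.

**Lemma 10.** Let $\mathcal T$ be a fixed set of tables. If a uniformly random table is transmitted, then some table of $\mathcal T$ is accepted with probability at most
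$$2^{-\Omega(n)}+|\mathcal T|\,2^{N/M^2-\theta},$$
uniformly in $S$ and $\mathcal T$.

*Proof.* Call an index *exceptional* if it shares its source with some other index, but with no other index within distance $K^2$.

Fix the scales. The indices that come from one block are consecutive. Hence an index can be exceptional only if at least $K^2$ other indices of its block lie within distance $K^2$. All of these must choose a different source, which has probability at most $(1-1/K)^{K^2}\le e^{-K}$. By McDiarmid's inequality, the number $E$ of exceptional indices is at most $2e^{-K}N$ with probability $1-2^{-\Omega(n)}$. In this case $\ell E\le N/M^2$.

Fix sources with this property, a table in $\mathcal T$, and a certificate with $z$ flagged indices, length $\lambda$, and score $\ell z-\lambda\ge\theta$. If a flagged index shares its source with another index within distance $K^2$, then it is not isolated, and the certificate fails.

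Otherwise, at least $z-E$ flagged indices have sources that no other index uses. Their received values are independent and uniform. The certificate thus succeeds with probability at most
$$2^{-\ell(z-E)}\le2^{N/M^2-\theta}\,2^{-\lambda}.$$
Sum over the certificates by Kraft's inequality, and then over $\mathcal T$. ∎

*Proof of Theorem 7.* Choose all tables independently and uniformly. Fix a message and a pattern $S$, and condition on the set $\mathcal T$ of tables of the other messages. Then $|\mathcal T|\le2^{\theta-2N/M^2}$.

For the $i$-th table of the fixed message, let $p_i$ be the probability that its transmission leads either to its own rejection or to the acceptance of a table in $\mathcal T$. The variables $p_1,\dots,p_{n^2}\in[0,1]$ are independent. By Lemmas 9 and 10, their mean is $2^{-\Omega(n)}$.

By Hoeffding's inequality, their average exceeds this mean by more than $n^{-1/4}$ with probability at most $\exp(-2n^{3/2})$. There are at most $(2q)^n$ pairs of a message and a pattern. Hence, for large $n$, some choice of the tables has error probability at most $n^{-1/4}+2^{-\Omega(n)}$ for all pairs simultaneously. ∎

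## VII. Rate

It remains to compute the rate of the code and compare it with the upper bounds.

**Lemma 11.** For every $q\ge2$,
$$C_q(\varepsilon)\ge\varepsilon\,\frac{\ell-O(\log M)}{2L+\ell}.$$

*Proof.* The rate of Construction 1 tends to $\varepsilon(\mu-(c_1+2)M^{-2})/\ell$. We have $\mu\ge A^2/(2L+\ell)$ and
$$A^2/\ell\ge2A-\ell=\ell-O(\log M).$$
The statement now follows from Theorem 7. ∎

**Corollary 12.** Let $\varepsilon\to0$ and $q=q(\varepsilon)$.

1. If $\log q=\omega(\log\log(1/\varepsilon))$ and $\log q=o(\log(1/\varepsilon))$, then
$$C_q(\varepsilon)=\Big(\frac12+o(1)\Big)\,\varepsilon\,\frac{\log q}{\log(1/\varepsilon)}.$$
2. There is an absolute constant $c$ such that, for all $q\ge\log^c(1/\varepsilon)$,
$$C_q(\varepsilon)=\Theta\Big(\varepsilon\min\Big\{1,\frac{\log q}{\log(1/\varepsilon)}\Big\}\Big).$$
3. For fixed $\delta>0$ and $q\le\log^{1/2-\delta}(1/\varepsilon)$, the capacity is $o(\varepsilon/\log(1/\varepsilon))$, so the formula in part 2 fails.
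4. We have $C_q(\varepsilon)=\Omega(\varepsilon)$ if and only if $q\ge\varepsilon^{-\Omega(1)}$.

*Proof.* Parts 1, 2 and 4 follow from Theorem 2, Lemma 11, and $C_q(\varepsilon)\le\varepsilon$. Part 3 follows from Theorem 4. ∎

## VIII. Conclusion

We have determined the order of the high-noise capacity of oblivious deletions for every alphabet above a polylogarithmic size. Between the polylogarithmic and the polynomial range, we have also determined the leading constant. Rate proportional to $\varepsilon$ requires an alphabet polynomial in $1/\varepsilon$, whereas two symbols suffice for random deletions.

Three questions are not settled here. For $q=\varepsilon^{-\beta}$ with fixed $\beta$, our bounds on $C_q(\varepsilon)/\varepsilon$ tend to $\beta/(2+\beta)$ and $\min\{1,\beta/2\}$, which differ by a factor of at most two. For constant $q$, we do not know the exact order of the capacity. Finally, our code is not explicit and its decoder uses exhaustive search, so it would be interesting to attain the constant $1/2$ in polynomial time.
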